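\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\CDT}{\textit{CDT}}
\newcommand{\TD}{\textit{TD}}

\title{Constrained Delaunay Triangulation of a Polygon with Holes\\ in Optimal Deterministic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan (2026) showed that a polygon with $n$ vertices and $h$ holes can be triangulated in $O(n+h\log h)$ deterministic time. We strengthen this theorem: the same time suffices to compute the \emph{constrained Delaunay} triangulation, which maximizes the smallest angle. The previous deterministic bounds for this problem were $O(n\log n)$, due to Chew, to Wang and Schubert, and to Seidel in the late 1980s, and $O(n)$ for polygons without holes, due to Chin and Wang (1998).

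More generally, we compute the constrained Delaunay triangulation of any plane straight-line graph with $n$ vertices and $h$ connected components in $O(n+h\log h)$ deterministic time. This is optimal over the whole range of $h$.

The algorithms of Chan and of Chin and Wang serve as subroutines.
\end{abstract}

\section{Introduction}

Chazelle~\cite{Chazelle} showed that a simple polygon can be triangulated in linear time; see Dallant and Iacono~\cite{DI} for a recent simplification. For a polygon with $n$ vertices and $h$ holes, Chan~\cite{Chan} obtained the optimal deterministic bound $O(n+h\log h)$, improving on Bar-Yehuda and Chazelle~\cite{BC}.

These algorithms promise nothing about the shapes of the triangles. When shape matters, as in meshing and interpolation, the usual choice is the \emph{constrained Delaunay triangulation} (CDT). It maximizes the minimum angle over all triangulations of the polygon~\cite{LL}. The CDT of any plane straight-line graph can be computed in $O(n\log n)$ time~\cite{Chew,Seidel,WS}. Linear time was achieved for convex polygons by Aggarwal, Guibas, Saxe, and Shor~\cite{AGSS}. For simple polygons it was achieved by Klein and Lingas~\cite{KL} with randomization, and by Chin and Wang~\cite{CW} without it.

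\paragraph{Main result.}
We compute the CDT of a polygon with $n$ vertices and $h$ holes in $O(n+h\log h)$ deterministic time. This matches the $\Omega(n+h\log h)$ lower bound for finding any triangulation at all (see~\cite{Chan}). The result extends to plane straight-line graphs with $h$ components. It thus includes both the linear bound for connected graphs and the $O(n\log n)$ bound for point sets.

\paragraph{Previous approaches.}
A standard way to deal with holes is to connect them by extra segments and then call an algorithm for simple polygons~\cite{BC}. For the CDT, the extra segments should themselves be CDT edges. An arbitrary triangulation does not supply such edges, and the difficulty is to find them.

Fortune's sweep~\cite{Fortune}, adapted to constraints by Seidel~\cite{Seidel}, does find them. When the sweep line reaches the leftmost vertex of a hole, a search in the beach line yields a CDT edge going to the left. However, the sweep spends $O(\log n)$ time on each of $\Theta(n)$ events. For Voronoi diagrams of $h$ \emph{convex} sites, McAllister, Kirkpatrick, and Snoeyink~\cite{MKS} gave a sweep that treats each site as one object and takes $O(h\log n)$ time (see also~\cite{ChenWang}). Their primitives rely on convexity.

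\paragraph{Our approach.}
We also compress the sweep. We cut the polygon into $N=O(n/\log n+h)$ cells of size $O(\log n)$, in the manner of the corridor decompositions used for shortest paths~\cite{KMM}, and stop only at the boundaries between cells. The beach line is divided into \emph{runs} of $O(\log n)$ arcs, and only $O(N)$ runs are ever created. Arcs that have vanished stay in their run until we need to look inside it.

The obstacle is searching. A binary search visits $O(\log n)$ runs, so each visit must take constant time, although the runs are out of date. We therefore store in each run one straight ray, its \emph{marker}. The marker is guaranteed to pass through the part of the sweep line that belongs to the run, for as long as the run and its two neighbors exist. A search step is then a comparison of a point with a line. We find a marker from one triangle in the CDT of an auxiliary polygon without holes, in time linear in the size of the three runs (Lemma~\ref{lem:marker}). Whenever a marker fails, a run disappears and pays for the repair.

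Section~\ref{sec:cones} develops the local operations, Section~\ref{sec:main} gives the algorithm, and Section~\ref{sec:graphs} treats plane graphs.

\section{Preliminaries}

We work on a real RAM with square roots. We make the usual general-position assumptions: the vertices have distinct $x$-coordinates, no three are collinear, and no four are cocircular. We write $x(p)$ for the $x$-coordinate of $p$, and also refer to $x$-coordinates as \emph{times}.

\paragraph{Domains.}
A \emph{domain} $F$ is a closed connected polygonal region. Its boundary may touch itself; for example, a hole may be a tree or a point. The two sides of an edge are regarded as distinct, as are the different angular sectors, or \emph{corners}, at a vertex. Paths in $F$ do not cross edges. Two points \emph{see} each other if the segment between them is a path in $F$.

\paragraph{Constrained Delaunay triangulation.}
We use two standard facts~\cite{Chew,LL}. A segment or triangle in $F$ spanned by vertices belongs to $\CDT(F)$ if it is inscribed in an open disk containing no vertex visible from its relative interior. Also, cutting $F$ along edges of $\CDT(F)$ does not change the CDT.

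\paragraph{Known algorithms.}
The \emph{trapezoidal decomposition} $\TD(F)$ is formed by drawing vertical \emph{walls} up and down from each vertex, inside $F$, until they reach the boundary. We use three deterministic algorithms.
\begin{enumerate}
\item[(A1)] The trapezoidal decomposition of a plane straight-line graph with $n$ vertices and $h$ components, with the edges given in order around each vertex, can be computed in $O(n+h\log h)$ time~\cite{Chan}.
\item[(A2)] The CDT of a simple polygon can be computed in linear time~\cite{CW}.
\item[(A3)] Given a triangulated simple polygon and an edge $b$, the interval of $b$ seen by each vertex can be computed in linear total time, from the shortest-path trees of the two ends of $b$~\cite{GHLST}.
\end{enumerate}
As usual, (A2) and (A3) also apply to a polygon without holes whose boundary touches itself: move each corner infinitesimally into its sector. Two corners at the same vertex then do not see each other, so by general position the CDT is unaffected.

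\paragraph{Spokes.}
For a vertex $v$ and a point $z$ with $x(v)<x(z)$, let $D(v,z)$ be the open disk whose boundary passes through $v$ and has $z$ as its rightmost point. Let $\rho(v,z)$ be its radius. A vertex $u$ lies in $D(v,z)$ exactly when $x(u)<x(z)$ and $\rho(u,z)<\rho(v,z)$. If $z'$ is interior to the segment $vz$, scaling about $v$ shows that
\begin{equation}\label{eq:nest}
\overline{D(v,z')}\ \subset\ D(v,z)\cup\{v\}.
\end{equation}
We call $vz$ a \emph{spoke to $z$}, with \emph{apex} $v$, if $v$ minimizes $\rho(\cdot,z)$ among the vertices left of $z$ that see $z$. (The word is borrowed from~\cite{MKS}. The apexes of the spokes to a vertical line are the sites of Fortune's beach line.)

\begin{lemma}\label{lem:path}
Let $vz$ be a spoke and $D=D(v,z)$. No path in $F\cap(D\cup\{z\})$ leads from $z$ to a vertex in $D$.
\end{lemma}
\begin{proof}
Given such a path, take the shortest path homotopic to it in $F$. It stays in the convex set $D\cup\{z\}$. Its first segment ends at a vertex in $D$ that sees $z$, a contradiction.
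\end{proof}

\begin{lemma}\label{lem:compare}
Let $vz$ be a spoke, let $z'\ne v$ be a point on it, and let $u\ne v$ be a vertex left of $z'$. Suppose that either
\begin{enumerate}
\item[(i)] $u$ sees $z'$, or
\item[(ii)] some vertical segment in $F$ meets $vz'$ at a point other than $v$, and meets $uz'$ at a point seen by $u$.
\end{enumerate}
Then $\rho(u,z')\ge\rho(v,z')$, and the inequality is strict if $z'\ne z$.
\end{lemma}
\begin{proof}
Otherwise $u\in D(v,z)$, by~\eqref{eq:nest}. In case (i), walk from $z$ to $z'$ and then to $u$. In case (ii), walk from $z$ along the spoke to the vertical segment, along that segment to $uz'$, and then to $u$. By convexity, either path contradicts Lemma~\ref{lem:path}.
\end{proof}

A \emph{gate} is an open vertical segment or line such that $F$ contains a left half-neighborhood of each of its points. The two lemmas give the following properties.
\begin{enumerate}
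\item[(S1)] Every initial part of a spoke is a spoke, and no vertex is interior to a spoke.
\item[(S2)] Spokes do not cross: an interior point of a spoke lies on no spoke with another apex.
\item[(S3)] If spokes $vz_i$ converge to a segment $vz$ with $x(v)<x(z)$, then $vz$ is a spoke, provided that $z$ is interior to $F$ or that $z$ and the $z_i$ lie on one gate.
\end{enumerate}
For (S3), note that a vertex in $D(v,z)$ seeing $z$ would give a path forbidden by Lemma~\ref{lem:path} for large $i$. We order the spokes to a gate from bottom to top, breaking ties by their heights just left of the gate.

\begin{lemma}\label{lem:cdt}
Let $z$ be a point on a gate, and let $D$ be the common disk of the spokes to $z$. The convex hull of these spokes lies in $F$, and none of its points in $D$ sees a vertex in $D$. In particular:
\begin{enumerate}
\item[(a)] if $z$ is a vertex, then every spoke to $z$ is an edge of $\CDT(F)$;
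\item[(b)] if there are three spokes to $z$, then their apexes span a triangle of $\CDT(F)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The open spokes all lie in one path component $K$ of $F\cap D$, since they can be joined near $z$. By Lemma~\ref{lem:path}, $K$ contains no vertex. So $K$ is cut out of $D$ by chords and is convex. Every point of $D$ seen from $K$ lies in $K$. The claims follow.
\end{proof}

\section{Advancing a short sequence of cones}\label{sec:cones}

A \emph{ray} starts at a vertex, its apex, and points to the right. We exclude the apex from the ray. For $z$ on a ray $r$ with apex $v$, we write $\rho(r,z)=\rho(v,z)$, and we call $r$ a spoke to $z$ if $vz$ is one. A \emph{cone} is a set of rays with a common apex whose slopes form an interval. The interval may be open or closed at either end, and may be a single value. Empty cones are always dropped.

We say that $r'$ \emph{beats $r$ by time $t$} if the two rays have different apexes and share a point $z$ with
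\[
x(z)<t\ \text{ and }\ \rho(r',z)\le\rho(r,z),
\qquad\text{or}\qquad
x(z)=t\ \text{ and }\ \rho(r',z)<\rho(r,z).
\]
This definition ignores the boundary of $F$. Lemma~\ref{lem:compare} tells us when it is safe to use:
\begin{quote}
($\ast$)\ \ Let $r$ be a spoke to a point on the line $x=t$. Then $r'$ does not beat $r$ by time $t$, provided that $r'$ stays in $F$ up to that line, or that $r$ and $r'$ are spokes to a common gate at time at most $t$.
\end{quote}

Consider a sequence of cones with apexes left of $x=t$. Let $r$ be a ray of one cone and $r'$ a ray of a later cone. They are in \emph{conflict} at time $t$ if $r$ is strictly above $r'$ on the line $x=t$, or if they meet on that line with different values of $\rho$. The sequence is \emph{orderly} at time $t$ if any two rays in conflict share a point $z$ with $x(z)\le t$. In that case at least one of the two beats the other. For example, cones of spokes to a common gate, listed from bottom to top, are orderly from the time of that gate on.

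The following is a variant of Graham's scan.

\begin{lemma}\label{lem:clean}
Let a sequence of $m$ cones be orderly at time $t$.
\begin{enumerate}
\item[(a)] Any two of the cones can be \emph{trimmed} in $O(1)$ time so that no conflict between them remains. Each removed ray is beaten by time $t$ by a ray of the other cone.
\item[(b)] The sequence can be \emph{cleaned}, that is, freed of all conflicts, by $O(m)$ trims of adjacent cones.
\item[(c)] Suppose that there are no conflicts and that all rays stay in $F$ up to $x=t$. Suppose also that the sequence contains a spoke to each point where one of its rays meets that line. Then all its rays are spokes to the line.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Replace each cone by the smallest cone containing all of its rays that are not beaten by a ray of the other. The locus where two apexes have equal $\rho$ lies on a conic, so this takes $O(1)$ arithmetic operations and square roots. Suppose that two remaining rays $r,r'$ conflict, with $r$ in the earlier cone. That cone has an unbeaten ray at or above $r$, and the later cone has an unbeaten ray at or below $r'$. These two rays also conflict, so one beats the other, a contradiction.

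(b) Trim each adjacent pair once, including the pairs that become adjacent when a cone is emptied. Shrinking a cone creates no conflict, so there are $O(m)$ trims. At the end, the heights on $x=t$ are nondecreasing from cone to cone, and equal heights come with equal values of $\rho$. So nonadjacent cones have no conflicts either.

(c) Each ray has the same value of $\rho$ as a spoke to the same point, and its apex sees that point.
\end{proof}

The next lemma provides the markers.

\begin{lemma}\label{lem:marker}
Suppose that $m$ cones list a contiguous range of the spokes to a gate at time $t$, in order, and that consecutive cones have different apexes. Let them be divided into three nonempty consecutive groups $A,B,C$. In $O(m)$ time we can find a ray $r$ of $B$ with the following property.

Let $s_A,s_B,s_C$ be rays of $A,B,C$ that are spokes to points on a line $x=t'>t$. Suppose that the trapezoid between $s_A$ and $s_C$ over $[t,t']$ lies in $F$ and contains no vertex left of $x=t'$. Then $r$ is a spoke to a point on the right side of this trapezoid.
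\end{lemma}
\begin{proof}
Let $v_1,\ldots,v_m$ be the apexes. Let $z_{i-1}z_i$ be the closure of the interval in which the $i$th cone meets the gate, and let $W=z_0z_m$. By (S3), both $v_iz_i$ and $v_{i+1}z_i$ are spokes for $0<i<m$.

\medskip\noindent\emph{An auxiliary domain.}
Form $Q$ from the following pieces, glued along the spokes and along the line $x=t$:
\begin{itemize}
\item the triangles $v_iz_{i-1}z_i$ and the triangles $\Delta_i=v_iz_iv_{i+1}$;
\item the region $U$ vertically above $v_mz_m$ and the region $L$ vertically below $v_1z_0$;
\item the half-plane $x\ge t$.
\end{itemize}
The pieces have disjoint interiors. Indeed, the triangles of the first kind are swept by spokes, which do not cross. By Lemma~\ref{lem:cdt}, $\Delta_i$ lies in $F$ and has no vertex inside. None of the given spokes enters $\Delta_i$, since it could leave only by crossing a spoke, or by ending at $z_i$ between two consecutive spokes. Hence no two $\Delta_i$ overlap: neither contains the other, and their boundaries could cross only once, at their third sides. Finally, all the given spokes pass on or below $v_mz_m$, so a triangle reaching into $U$ would be entered by $v_mz_m$. The case of $L$ is symmetric.

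Thus $Q$ is an unbounded domain without holes. Its boundary consists of the downward vertical half-line from $v_1$, the path $v_1\cdots v_m$, and the upward vertical half-line from $v_m$. We call its spokes \emph{$Q$-spokes}. Lemmas~\ref{lem:path}--\ref{lem:cdt} apply to them as well.

Widen the first cone to include all smaller slopes, and the last cone to include all larger slopes. We claim that every $Q$-spoke to the line $x=t$ belongs to the widened sequence. A point of $W$ sees vertices in $Q$ only through the triangles, because a segment that crosses into $U$ or $L$ cannot go on to a vertex. So it sees in $Q$ only vertices that it sees in $F$, and the $Q$-spokes to $W$ are the given spokes and their limits. A $Q$-spoke to a point above $W$ cannot cross $v_mz_m$, so its apex is $v_m$. The case below $W$ is symmetric. This proves the claim.

All rays of the widened sequence stay in $Q$. By (S1), ($\ast$), and Lemma~\ref{lem:clean}, cleaning a copy of the sequence at any time $t'\ge t$ therefore gives exactly the $Q$-spokes to the line $x=t'$, in $O(m)$ time.

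\medskip\noindent\emph{Spokes of $F$ are $Q$-spokes.}
Let $vz$ be a spoke of $F$ along one of the given rays, with $x(z)>t$, and let $D=D(v,z)$. Suppose that it is not a $Q$-spoke. Then a $Q$-spoke $uz$ has $u\in D$. We find a point $y\in W\cap D$ that $u$ sees in $F$.

If $uz$ crosses $W$, let $y$ be the crossing. If $uz$ passes above $W$, then $u=v_m$, and $z$ is above the line through $v_m$ and $z_m$. Since $vz$ crosses $W$, it meets this line at a point $z'$ with $t\le x(z')<x(z)$. So $z_m$ lies on $v_mz'\subset D$, and we take $y=z_m$. If $uz$ passes below $W$, we similarly take $y=z_0$.

Now walk from $z$ along the spoke to $W$, along $W$ to $y$, and on to $u$. This path contradicts Lemma~\ref{lem:path} in $F$.

\medskip\noindent\emph{Choosing $r$.}
Let $t_{\max}$ be the largest $x$-coordinate in $F$. Clean a copy of the widened sequence at time $t_{\max}$. If a ray of $B$ remains, return it.

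Otherwise, let $t^*<t_{\max}$ be the last time reached by a $Q$-spoke of $B$. It exists by (S3). At every later time, the vertical line is covered by $Q$-spokes of $A$, followed by $Q$-spokes of $C$. Both kinds occur, since only the widened cones reach very low and very high points. So some point of the line has a $Q$-spoke of each kind. These points stay bounded as the time decreases to $t^*$. By (S3), some point $z^*$ with $x(z^*)=t^*$ has $Q$-spokes from both $A$ and $C$. A $Q$-spoke of $B$ reaching time $t^*$ lies between these two, so it also ends at $z^*$.

Cut $Q$ off by a box at a symbolic, infinitely large distance, and compute the CDT of the resulting polygon by (A2). Color each corner $v_i$ by its group. Color the new lower corners $A$ and the new upper corners $C$. By Lemma~\ref{lem:cdt}, the three spokes to $z^*$ give a CDT triangle with all three colors, and the rightmost point of its circumcircle is $z^*$.

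There is only one triangle with all three colors. Otherwise a diagonal would separate two of them, and the color would change at least twice along the boundary on each side of the diagonal. But it changes only three times in all. So we can read off $t^*$ in $O(m)$ time. We clean a copy of the widened sequence at time $t^*$ and return a remaining ray $r$ of $B$.

\medskip\noindent\emph{The guarantee.}
Let $s_A,s_B,s_C$ be as in the statement. All three are $Q$-spokes up to time $t'\le t_{\max}$. By its choice, $r$ is then a $Q$-spoke up to time $t'$ as well. It cannot cross $s_A$ or $s_C$. So it stays in the trapezoid, hence in $F$, up to a point $z$ on the right side.

Some given ray $s$ is a spoke to $z$ in $F$. This is clear if $z$ is on $s_A$ or $s_C$. Otherwise, a spoke to $z$ can neither cross these two rays nor start in the trapezoid, so it passes through $W$ between them. The apex of $s$ sees $z$ in $Q$, and $r$ is a $Q$-spoke, so $\rho(r,z)\le\rho(s,z)$. Hence $r$ is a spoke to $z$ in $F$.
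\end{proof}

\section{Computing the CDT of a polygon with $h$ holes}\label{sec:main}

\begin{theorem}\label{thm:main}
Given a bounded domain $F$ with $n$ corners and $h$ holes, we can compute $\CDT(F)$ in $O(n+h\log h)$ deterministic time.
\end{theorem}
\begin{proof}
Let $k=\lceil\log n\rceil$ and $N=n/k+h$. The main task is to find a spoke to the leftmost vertex of every hole. We first describe the cells and the data structure, and then the steps of the sweep.

\paragraph{Cells.}
Compute $\TD(F)$ by (A1). Consider the graph whose nodes are the trapezoids and whose edges are the walls. It is connected, has degree at most $4$, and has $h$ independent cycles. Fix a rooted spanning tree, and select the following nodes:
\begin{itemize}
\item the ends of the non-tree edges;
\item for each hole, the trapezoid just left of its leftmost vertex;
\item $O(n/k)$ nodes whose removal leaves subtrees of at most $k$ nodes, found greedily from the leaves.
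\end{itemize}
Close the selection under lowest common ancestors, which at most doubles it. Each selected trapezoid is a \emph{cell}. Each remaining subtree is also a cell, and is attached to selected nodes by at most two walls. We obtain, in $O(n)$ time, $O(N)$ simply connected cells of size $O(k)$. The open walls between cells are \emph{doors}.

The \emph{target} of a selected trapezoid is its open right side, if that is nonempty. It is either one door, or two doors separated by a vertex. The targets of any other cell are the doors that have the cell on their left. All targets and doors are gates. A door $a$ of a cell is a \emph{feeder} of its target $b$ if the path of trapezoids from $a$ to $b$ within the cell goes from left to right throughout. A target has at most two feeders, and a door feeds at most one target.

Consider a ray that starts at a corner of the cell or enters the cell through a feeder. Call it \emph{direct} if it continues from there to $b$ through the interior of the cell. By (S1), every spoke to $b$ is direct, and it either starts at a corner of the cell or is a spoke to a feeder.

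\paragraph{Fronts.}
For each target or door $b$ we build a \emph{front}. This is a doubly linked list of cones, divided into consecutive groups called \emph{runs}. Certain cones, each consisting of one ray, are \emph{markers}. The markers cut the rest of the list into \emph{channels}. A part of the front is \emph{exact} if all its rays are spokes to $b$. We maintain four invariants.
\begin{enumerate}
\item[(I1)] The front contains every spoke to $b$, once and in the correct order. It may contain other rays too.
\item[(I2)] Each run has $O(k)$ cones and contains a spoke to $b$. The first and last runs have no marker. Every other run has exactly one. This marker is a spoke to $b$, and was obtained, at $b$ or at an earlier gate, by applying Lemma~\ref{lem:marker} to the run and its two current neighbors.
\item[(I3)] The first and last channels are exact. For any other channel, its rays and its two bounding markers are spokes, in order, to a common gate, either $b$ or an earlier one. They have belonged to one front ever since.
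\item[(I4)] Each marker stores its \emph{expiry}: the time from which it is beaten by a ray of an adjacent channel or by a neighboring marker. One more bit records whether it is already beaten at that exact time.
\end{enumerate}
A channel meets at most two runs, so it has $O(k)$ cones, and an expiry can be computed in $O(k)$ time. The markers of a front are kept in a balanced search tree that stores the minimum expiry of each subtree. Searching, splitting, concatenating, updating a marker, and finding an expired marker each take $O(\log n)$ time.

Fronts will be passed from feeders to targets, and cut in two wherever a vertex lies on a target. Since the cells are simply connected, we have:
\begin{quote}
($\dag$)\ \ If two spokes to $b$ have belonged to one front since an earlier gate $a$, then the trapezoid between them over $[x(a),x(b)]$ lies in $F$ and contains no vertex left of $b$.
\end{quote}

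We can \emph{refresh} a channel, that is, make it exact, in $O(k)$ time. The end channels are already exact. For an inner channel, clean it together with its two markers at time $x(b)$. By (I3) and ($\ast$), no spoke to $b$ is lost, and in particular the markers survive. The remaining rays lie between the markers both at the gate of (I3) and at $b$. So they stay in $F$ up to $b$, by ($\dag$). By (I1) and Lemma~\ref{lem:clean}(c), they are spokes to $b$.

\paragraph{The sweep.}
Sort the targets from left to right. For each target $b$, with $t=x(b)$, perform Steps 1--4. The fronts of its feeders are used up in the process.

\begin{enumerate}
\item \emph{Assemble a list.}
By (A3), compute for each corner of the cell that is a vertex of $F$ its cone of direct rays. Call these cones \emph{new}. Walk clockwise around the cell from the bottom of $b$ to its top. Concatenate the new cones and the fronts of the feeders in the order in which they are met; each feeder is traversed upward. Each maximal group of new cones becomes a run, so at most three runs are created. The list contains every spoke to $b$, and by (S2) these are in the correct order.

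\item \emph{Open channels and trim.}
The channels inherited from the feeders are initially \emph{closed}. To \emph{open} one, do the following.
\begin{enumerate}
\item Refresh it at its feeder, using its two original markers even if one has since been deleted.
\item Clean it at time $t$.
\item Discard its rays that are not direct. After (b), the rays are ordered vertically all the way from the feeder to $x=t$. So for each upper corner of a trapezoid on the path to $b$, the rays on or above that corner form a suffix of the channel, which we remove. Lower corners remove prefixes.
\item Test its bounding markers, and delete any that is not direct.
\end{enumerate}
This takes $O(k)$ time. Whenever a marker is deleted, for any reason, we at once open the channels on both sides of it, if they are still closed.

Begin by opening the first and last channels of each feeder, and deleting all markers that have expired by time $t$. Call a cone \emph{active} if it is new, lies in an open channel, or is a marker bounding an open channel. Trim adjacent active cones at time $t$ until no such pair has a conflict. A trim may delete a marker and so activate more cones.

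All active rays are direct, and they enter the cell or start on its boundary in the order of the list. Since the cell is simply connected, two active rays in conflict must meet. So Lemma~\ref{lem:clean}(a) applies to them. As in Lemma~\ref{lem:clean}(b), the number of trims is linear in the number of cones that become active. We show below that all remaining markers and active rays are spokes to $b$.

\item \emph{Repair the front.}
Remove the empty runs. Call a run \emph{touched} if it is new, has lost its marker, or has gained, lost, or changed a neighbor. Refresh at $b$ every closed channel that meets a touched run or a neighbor of one.

In each touched run, turn the old marker, if any, into an ordinary cone, and merge consecutive cones with the same apex. For each touched run other than the first and last, apply Lemma~\ref{lem:marker} to copies of this run and its two neighbors, merged in the same way. Make the resulting ray a marker by cutting its cone into at most three parts.

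Consecutive cones in different runs have different apexes, as that lemma requires. Indeed, the spokes from one apex to an interval of $b$ sweep a triangle with no vertex inside. So they were created in one cone and have never been separated.

Every channel changed in Steps 2--3 is now exact, and so satisfies (I3) with the gate $b$. Recompute the expiries of the markers bounding these channels.

\item \emph{Split at a vertex.}
If $b$ contains a vertex $p$, locate $p$ among the markers by binary search. Refresh the $O(1)$ channels around it, and record a spoke to $p$. Remove the spokes to $p$ and cut the list there, obtaining lists for the two doors below and above $p$. The two parts of a run that is cut count as new runs. Repair both fronts as in Step 3.
\end{enumerate}

\paragraph{Correctness of Step 2.}
No spoke to $b$ is ever removed. Such a spoke is direct. An expiry, or a removal in (a) or (b), is caused by a ray that is a spoke to a common gate with the removed ray. Any other trim is caused by a direct ray, which stays in $F$ up to $b$. So ($\ast$) covers every case.

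At the end of Step 2, imagine treating each closed channel as follows: refresh it at its feeder, and clean it with its two markers at time $t$. Again no spoke to $b$ is lost. Neither marker is removed, since neither has expired. The whole list now has no conflicts.

All its rays are also direct. To see this, take a maximal stretch of closed channels. The markers at its two ends bound open channels, so they were tested and are direct. Every ray of the stretch lies between these two markers, both at their common feeder and at $x=t$. So it is direct too.

By Lemma~\ref{lem:clean}(c), every ray of this imagined list is a spoke to $b$. The imagined work changed no marker and no active cone. Hence all markers and active rays left by Step 2 are spokes to $b$, as claimed.

In particular, consider a run that contains no spoke to $b$. It has no marker left, so all its cones became active, and it is empty after Step 2. Thus Steps 3 and 4 restore (I1)--(I4).

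\paragraph{Running time of the sweep.}
Each target creates $O(1)$ runs, so there are $O(N)$ runs in total.

Suppose that Step 2 deletes the marker of a run $B$, whose neighbors in the feeder's front are $A$ and $C$. The three runs have belonged to one front since the marker was chosen, and have only lost rays since then. If each still contained a spoke to $b$, then ($\dag$) and Lemma~\ref{lem:marker} would make the marker a spoke to $b$, and it would not have been deleted. So one of the three runs is removed in Step 3. Charge the deletion to that run. A run is charged at most three times, so Step 2 deletes $O(N)$ markers over the whole sweep.

It follows that $O(N)$ channels are opened and that runs are touched $O(N)$ times. Each opening, each repair of a touched run, and the remaining work at each target cost $O(k+\log n)$. Including the initial sort, the sweep takes
\[
O(N(k+\log n))\ =\ O(n+h\log n)
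\]
time.

\paragraph{Connecting the holes.}
The leftmost vertex $p$ of each hole lies on the target of a selected trapezoid, so Step 4 has recorded a spoke $vp$. By Lemma~\ref{lem:cdt}(a), it is an edge of $\CDT(F)$. Since $x(v)<x(p)$, the vertex $v$ belongs to the outer boundary or to a hole that extends farther left. These $h$ edges therefore connect all holes to the outer boundary without forming a cycle among the boundary components.

Sort the new edges around their corners, in $O(h\log h)$ time, and cut $F$ along them. The result is a polygon without holes that has $O(n)$ corners and the same CDT as $F$. Apply (A2).

The total time is $O(n+h\log n)$. This is $O(n+h\log h)$, because $h\log(n/h)=O(n)$.
\end{proof}

\section{When the input is a plane graph}\label{sec:graphs}

The CDT of a plane straight-line graph is obtained by adding the edges of its convex hull and taking the CDT of each bounded face. Isolated vertices are allowed, and count as components.

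\begin{theorem}\label{thm:graph}
Given a plane straight-line graph with $n$ vertices and $h$ connected components, with the edges in order around each vertex, we can compute its CDT in $O(n+h\log h)$ deterministic time.
\end{theorem}
\begin{proof}
Compute the trapezoidal decomposition by (A1). It lists, from left to right, the vertices whose upward walls are unbounded. These include all vertices of the upper hull, which Graham's scan now finds in $O(n)$ time. The lower hull is symmetric. Add the hull edges, and apply (A1) again to identify the faces and their holes.

Let a bounded face $f$ have $n_f$ corners and $h_f$ holes. Then $\sum_f n_f=O(n)$ and $\sum_f h_f\le h$. Applying Theorem~\ref{thm:main} to every face gives the bound.
\end{proof}

\begin{corollary}
For a graph $G$ as in Theorem~\ref{thm:graph}, the following can be computed in $O(n+h\log h)$ deterministic time:
\begin{enumerate}
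\item[(a)] a triangulation containing $G$ that maximizes the minimum angle;
\item[(b)] a set of noncrossing segments between vertices, of minimum total length, whose addition makes $G$ connected and keeps it plane;
\item[(c)] the ordinary Delaunay triangulation and Voronoi diagram of the vertices, provided that all edges of $G$ are Delaunay edges.
\end{enumerate}
\end{corollary}
\begin{proof}
The CDT solves (a)~\cite{LL}. It contains the constrained minimum spanning tree sought in (b)~\cite{Chew}. So it suffices to give the edges of $G$ weight zero and compute a minimum spanning tree of this planar graph, which takes linear time~\cite{CT}. In (c), the CDT is the Delaunay triangulation.
\end{proof}

Our improvement concerns inputs without crossings. We do not settle Chan's question~\cite{Chan} of whether $h$ chains with $X$ crossings can be decomposed in $O(n+h\log h+X)$ deterministic time on the real RAM.

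\end{document}
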